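\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{TELQ (deconfinement {\bf T}emperature and {\bf E}ntanglement {\bf L}ength at {\bf Q}uartic order in curvature):\\ What Is and What Is Not Renormalized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been conjectured that the deconfinement temperature $T_c$ in the $\mathscr M$-theory dual of thermal QCD-like theories is not renormalized at ${\cal O}(R^4)$. The supporting evidence was that the critical width $l_c$ of the entanglement transition appeared to be uncorrected. That computation used only the area of the entangling surface. We carry out the complete one in the conformal limit of the parent type IIB model, where the full eight-derivative action is known. We first obtain in closed form the entropy functional of the string $R^4$ coupling, including all extrinsic-curvature terms, for any extremal surface in any five-dimensional Einstein background. Applying it to the confining phase gives
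\[
l_cT_c=0.1958\,\bigl[1+45.35\,\gamma+\dots\bigr],
\]
where $\gamma$ is the $R^4$ coefficient and the error in $45.35$ is bounded analytically by $0.03$. Since $\gamma>0$ at every value of the string coupling, and a known symmetry fixes $T_c=M_{\rm KK}/2\pi$ to all orders, the entanglement transition is renormalized while the thermal one is not. We also show that the area alone can be given any ${\cal O}(R^4)$ shift by a field redefinition. In the vacuum, the functional lowers the entropy of every smooth static region that is not bounded by spheres or planes. It multiplies the universal strip coefficient of ${\cal N}=4$ super Yang--Mills theory by $1+\frac{330}{91}\zeta(3)\lambda^{-3/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Gauge/gravity duality \cite{Maldacena} describes a large-$N$ gauge theory at infinite 't Hooft coupling by classical supergravity. Thermal QCD is at intermediate coupling, and reaching that regime in a top-down model requires the higher-derivative terms of string or $\mathscr M$-theory. The first of these is quartic in the curvature. For the type IIB dual of thermal QCD-like theories \cite{Mia} and its $\mathscr M$-theory uplift \cite{MQGP}, the ${\cal O}(R^4)$ corrections to the metric were studied in \cite{YM}.

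There are two standard holographic probes of deconfinement. The first compares the actions of two Euclidean saddles and gives a temperature $T_c$ \cite{Witten}. The second compares two Ryu--Takayanagi (RT) surfaces \cite{RT} anchored on a strip in the confining vacuum, one connected and one disconnected, and gives a critical width $l_c$ \cite{NT,KKM}. Yadav, Yadav and Misra \cite{YYM} examined both at ${\cal O}(R^4)$. They conjectured that $T_c$ is not renormalized, appealing to the $SL(2,\mathbb Z)$ completion of the $R^4$ term \cite{GG}. Their independent evidence was a cancellation among the metric corrections in the areas of the two RT surfaces. The conjecture was extended to rotating plasma in \cite{Yadav}, and both arguments continue to be quoted \cite{Misra26}.

In a higher-derivative theory, however, entanglement entropy is not an area. It contains Wald's term and also terms built from the extrinsic curvature \cite{Dong,Camps}. Beyond quadratic order in curvature the latter depend on a ``splitting'', which the leading-order field equations fix \cite{MiaoGuo,CK,DL}. Bueno, Camps and Vilar L\'opez \cite{BCV} turned this into a general first-order prescription. They listed the functionals of the quartic densities and evaluated universal terms for quadratic and cubic theories.

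For the string $R^4$ term, the closest earlier work is that of Ogawa and Takayanagi \cite{OT}. They treated a half-space in the AdS soliton, where the extrinsic curvature vanishes, and could follow the transition itself only in Gauss--Bonnet gravity. The extrinsic curvature also vanishes for the spheres of \cite{GM}. Dong's formula was applied to Page curves in the high-temperature phase of the $\mathscr M$-theory model in \cite{YMPage}, and strips in quadratic gravity have recently been analysed in \cite{LS}. To our knowledge, neither the ${\cal O}(R^4)$ shift of $l_c$ nor the entropy of the connected surface needed for it has been computed completely in any string background.

In this paper we compute both. The step that makes this possible by hand is a five-term closed form, equation (\ref{main-functional}), for the extrinsic-curvature part of the $R^4$ entropy. The outcome, equation (\ref{main-result}), is that $l_cT_c$ increases at ${\cal O}(R^4)$ for every value of the string coupling.

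Our explicit results concern the member of the family \cite{Mia} with no fractional branes, no flavor branes and no resolution of the conifold. They hold equally for any Sasaki--Einstein base. This is a counterexample to non-renormalization of the entanglement transition as a property of the family or of the $R^4$ coupling. We do not compute the further ${\cal O}(R^4)$ terms that depend on the three deformations, so we give no number for the particular deformed background of \cite{YYM}.

Section {\bf 2} reviews the model and its $R^4$ action, and Section {\bf 3} gives the two corrected backgrounds. Section {\bf 4} identifies the sense in which $T_c$ is protected; it assembles known results. The new material is in Section {\bf 5}, which derives the entropy functional, and Section {\bf 6}, which applies it to the transition. Section {\bf 7} is a summary. Appendix {\bf A} rederives the corrected metric. Appendix {\bf B} lists the series from which all our numbers follow and bounds their remainders.

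\section{Review of the Type IIB Dual and Its Action up to ${\cal O}(R^4)$}

In this section we fix the background and state the properties of the eight-derivative action that we take from the literature.

\begin{itemize}
\item {\bf Background}: The model of \cite{Mia} has $N$ $D3$-branes on a resolved and deformed conifold, with $M$ fractional branes and $N_f$ flavor branes. With $M$, $N_f$ and the resolution set to zero it is the Klebanov--Witten theory \cite{KW}. Its gravity solutions are products $X_5\times T^{1,1}$, with $X_5$ Einstein and constant axio-dilaton $\tau$. The $\mathscr M$-theory description is reached by T-dualities and an uplift. As $T_c$ and $l_c$ are gauge-theory observables, we may use any duality frame, and we stay in type IIB.

\item {\bf The complete correction}: Let $X_5$ be Einstein and $Y_5$ Sasaki--Einstein. On $X_5\times Y_5$ the eight-derivative terms that involve the five-form do not contribute \cite{MPS}, and the others reduce to a five-dimensional term independent of $Y_5$ \cite{BMPS}. With the AdS radius $L$ set to one, the Euclidean action is
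\begin{equation}\label{action}
I=-\frac1{16\pi G}\int d^5x\sqrt g\,\bigl(R+12+\gamma W\bigr),
\end{equation}
\begin{equation}
W=C^{HMNK}C_{PMNQ}C_H{}^{RSP}C^Q{}_{RSK}+\tfrac12\,C^{HKMN}C_{PQMN}C_H{}^{RSP}C^Q{}_{RSK},
\end{equation}
where $C$ is the Weyl tensor of $X_5$. Other fields are sourced at order $\gamma$ and affect the on-shell action only at order $\gamma^2$. The leading-order replica geometries are again Einstein, so (\ref{action}) also governs entanglement entropy.

\item {\bf The coupling}: By \cite{GG,BMPS},
\begin{equation}\label{gamma}
\gamma=\frac{g_s^{3/2}\alpha'^3}{16L^6}\,f^{(0,0)}(\tau),\qquad
f^{(0,0)}(\tau)=\sum_{(a,b)\neq(0,0)}\frac{\tau_2^{3/2}}{|a+b\tau|^3}>0 .
\end{equation}
For $T^{1,1}$ this is $\gamma=\frac1{16}\left(\frac{4}{27\pi N}\right)^{3/2}f^{(0,0)}(\tau)$. For $S^5$ in the planar limit it is $\gamma=\frac18\zeta(3)\lambda^{-3/2}$. At fixed $\tau$, including the regime $g_s\sim1$ of \cite{MQGP}, terms of order $\gamma\sim N^{-3/2}$ are the leading large-$N$ corrections. The modular completion determines $\gamma$, and it never makes $\gamma$ vanish.

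\item {\bf $W$ as a square}: On Weyl tensors, $768\,W$ equals $t_8t_8C^4$ up to a multiple of the eight-dimensional Euler density \cite{Tseytlin}. That density vanishes identically in five dimensions. For a two-form $F$ one has $t_8F^4=24\,Q(F)$, where
\begin{equation}\label{Q}
Q(F)=\tr F^4-\tfrac14(\tr F^2)^2=\Bigl(\sum_{A<B}F_{AB}^2\Bigr)^2-4\sum{\rm Pf}^2 .
\end{equation}
The last sum runs over the five principal $4\times4$ Pfaffians. Let $T$ be the symmetric four-linear form with $T(F,F,F,F)=Q(F)$, and write $C_{ABCD}=\sum_\alpha c_\alpha F^\alpha_{AB}F^\alpha_{CD}$. Then
\begin{equation}\label{WT}
W=\frac34\sum_{\alpha,\beta,\delta,\epsilon}c_\alpha c_\beta c_\delta c_\epsilon\;T(F^\alpha,F^\beta,F^\delta,F^\epsilon)^2 .
\end{equation}
\end{itemize}

\section{Duals at Low ($T<T_c$) and High ($T>T_c$) Temperatures}

As in \cite{YYM}, the direction $x^3$ is a circle of length $\ell=2\pi/M_{\rm KK}$ with antiperiodic fermions. The Euclidean time $x^0$ has period $\beta=1/T$.

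\subsection{Soliton Background (Relevant to $T<T_c$)}

Put $u=r_0^4/r^4$ and $f=1-u$. To first order in $\gamma$, the solution in which $x^3$ shrinks is \cite{GKT}
\begin{equation}\label{soliton}
\begin{gathered}
ds^2=(1-240\gamma u^3)\,H\,(dx^3)^2+\frac{dr^2}{H}+r^2\bigl[(dx^0)^2+(dx^1)^2+(dx^2)^2\bigr],\\
H=r^2f\,(1+\gamma\chi),\qquad \chi=-15\,(5u+5u^2-19u^3).
\end{gathered}
\end{equation}
Smoothness at $r=r_0$ requires
\begin{equation}\label{period}
\frac1\ell=\frac{r_0}{\pi}\,(1+15\gamma).
\end{equation}
At order $\gamma^0$ the Weyl tensor is diagonal in the orthonormal frame. For distinct $a,b\in\{0,1,2\}$, with no sums,
\begin{equation}\label{weyl}
C_{r3r3}=3u,\qquad C_{abab}=u,\qquad C_{rara}=C_{3a3a}=-u .
\end{equation}
This gives $W=180u^4$. In the inner product $\langle C,C'\rangle=\frac14C_{ABCD}C'^{ABCD}$ one has $\langle C,C\rangle=18u^2$.

Up to scale, (\ref{weyl}) is the only $SO(3)\times SO(2)$-invariant Weyl tensor. The gradient of $W$ there is therefore proportional to $C$, and homogeneity of degree four fixes the factor:
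\begin{equation}\label{gradient}
\delta W=40u^2\,\langle C,\delta C\rangle .
\end{equation}

\subsection{Black Brane Background (Relevant to $T>T_c$)}

Exchanging $x^0$ with $x^3$ and renaming $r_0$ as $r_h$ gives the black brane, with $T=r_h(1+15\gamma)/\pi$. Its free energy density is \cite{GKT}
\begin{equation}\label{free}
\mathfrak f=-\frac{\pi^3T^4}{16G}\,(1+15\gamma).
\end{equation}
By (\ref{gradient}), the Wald entropy is the horizon area times $(1+60\gamma)/4G$. Since $r_h^3=(\pi T)^3(1-45\gamma)$, this agrees with $-\partial\mathfrak f/\partial T$, and no constraint has to be imposed.

\section{$T_c$ in the Presence of ${\cal O}(R^4)$ Corrections}

In this section we recall why $T_c$ is protected in one particular unit. The argument is the familiar exchange of the two circles \cite{SSW,ASY}, and it uses only locality and covariance.

Take any local covariant action, with any higher-derivative terms, fluxes and flavor sources. Consider a branch of black branes with positive entropy density $s$, whose boundary data respect the rotations of $x^{0,1,2,3}$. The fields do not depend on $x^{0,1,2,3}$, so the renormalized action is
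\[
I_{\rm BH}=\beta\ell V_2\,\mathfrak f(\beta),
\]
where $V_2$ is the volume along $x^{1,2}$. The rotation $(x^0,x^3)\to(x^3,-x^0)$ preserves the orientation and the spin structure. It maps the black brane of period $\ell$ to the soliton. Hence
\[
I_{\rm sol}=\beta\ell V_2\,\mathfrak f(\ell),
\]
with the same function $\mathfrak f$. Because $d\mathfrak f/d\beta=s/\beta^2>0$, the two actions cross exactly once, at
\begin{equation}\label{Tc}
T_c=\frac1\ell=\frac{M_{\rm KK}}{2\pi}.
\end{equation}

{\it Equation (\ref{Tc}) holds to all orders in the derivative expansion and needs no special property of the $R^4$ term.} It applies also to the deformed backgrounds, provided the smooth tip of the soliton is kept and is not replaced by a cut-off as in Sections 3 and 4 of \cite{YYM}.

The protection does not extend to other units. In \cite{YYM}, $T_c$ is expressed through the mass $m_{0^{++}}$ of the lightest glueball. For the background (\ref{soliton}), Singh and Sinha \cite{SS} found $m_{0^{++}}=(\pi/\ell)(2.336-139.514\gamma)$. With (\ref{Tc}) this gives
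\begin{equation}\label{glueball}
\frac{T_c}{m_{0^{++}}}=0.136\,(1+59.7\gamma).
\end{equation}
What remains open is whether the entanglement transition follows (\ref{Tc}), that is, whether $l_cT_c$ is uncorrected.

\section{Entanglement Entropy Functional at ${\cal O}(R^4)$}

In this section we evaluate the entropy functional of (\ref{action}) for an arbitrary extremal surface $\Sigma$ in an arbitrary Einstein background.

\subsection{The Replica Prescription}

Let $n,t$ be the unit normals to $\Sigma$, and let lower-case indices $i,j,k,l,a,b,c,d$ label an orthonormal tangent frame. Let $z=x_n+ix_t$ be the complex normal coordinate. Define
\begin{equation}
m=n-it,\qquad \cK_{ij}=K^n_{ij}-iK^t_{ij},\qquad \cE_{ij}=C_{mi\bar mj}=C_{ninj}+C_{titj}+iC_{ntij}.
\end{equation}
The matrix $\cK$ is symmetric and traceless, and $\cE$ is Hermitian.

We use the result of \cite{Dong,Camps} with the Einstein splitting, as stated in equations (2.4) and (2.7) of \cite{BCV}. To first order in $\gamma$,
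\begin{equation}\label{DC}
S=\frac1{4G}\int_\Sigma dA\,\bigl[1+\gamma(\cW-\cA)\bigr].
\end{equation}
Here $\Sigma$ is the uncorrected RT surface and $dA$ is measured in the corrected metric. The Wald term $\cW$ is one half of the variation of $W$ when $\delta R_{ABCD}=(n\wedge t)_{AB}(n\wedge t)_{CD}$. The remaining term is
\begin{equation}\label{anomaly}
\cA=\frac18\int_0^1d(\omega^2)\,\cH\bigl(C(\omega)\bigr),\qquad
\cH(C)=\frac12\,\partial_\epsilon\partial_{\bar\epsilon}\,W(C+\epsilon X+\bar\epsilon\bar X)\Big|_{\epsilon=0},
\end{equation}
where
\begin{equation}
X=\cK_{ij}\,(dz\wedge e^i)\otimes(dz\wedge e^j).
\end{equation}
The Weyl tensor $C(\omega)$ is obtained from $C$ by the following rules.
\begin{itemize}
\item Components in which the numbers of $m$ and $\bar m$ indices differ by one are multiplied by $\omega$.
\item Components in which they differ by two are multiplied by $\omega^2$.
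\item The other components are fixed by $\cE$ and tracelessness, and $\cE(\omega)=\cE+(1-\omega^2)\,\cK\bar\cK$.
\end{itemize}

The integral over $\omega^2$ produces the weights $1/(1+q_\alpha)$ of \cite{Dong,BCV}, and the normalization of (\ref{anomaly}) can be checked directly. On the $q$-fold replica the tangential metric is $\delta_{ij}+2\,{\rm Re}(\cK_{ij}z^q)+\dots$. Its Weyl tensor consists of a singular part $-(q-1)\,{\rm Re}(z^{q-2}X)$ and a bounded part $C(\omega)$, with $\omega=|z|^{q-1}$. The term of second order in the singular part contributes
\[
\tfrac12(q-1)^2\int d^2z\,|z|^{2q-4}\,\cH=\tfrac\pi2(q-1)\int_0^1d(\omega^2)\,\cH
\]
to $\int W$. Multiplying by $-\gamma/16\pi G$ and dividing by $q-1$ gives the $\cA$ term of (\ref{DC}). If $W$ is replaced by the square of the Riemann tensor, the same formula gives the known term $\cA=2\tr\cK\bar\cK$.

\subsection{The Second Variation of $W$}

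Split a two-form into
\[
\xi_0=F_{nt},\qquad \xi_a=\tfrac12\epsilon_{abc}F_{bc},\qquad p_i=F_{mi},\qquad \bar p_i=F_{\bar mi}.
\]
Write $p=x-iy$ and $\vec\xi=(\xi_a)$. Up to sign, the five Pfaffians in (\ref{Q}) are $\vec\xi\cdot x$, $\vec\xi\cdot y$ and the three components of $\xi_0\vec\xi-x\times y$. Substituting gives
\begin{equation}
\begin{gathered}
Q=(\xi_0^2-\vec\xi^{\,2})^2+2\,p_iO_{ik}\bar p_k+(p\cdot p)(\bar p\cdot\bar p),\\
O_{ik}=O_{ik}^{\mu\nu}\xi_\mu\xi_\nu=(\xi_0^2+\vec\xi^{\,2})\delta_{ik}-2\xi_i\xi_k-2i\,\epsilon_{ika}\xi_0\xi_a ,
\end{gathered}
\end{equation}
with $\mu,\nu=0,\dots,3$ and $O^{\mu\nu}_{ik}$ symmetric in $\mu\nu$.

Adding $dz\wedge e^i$ to $F$ shifts $p_i$ by $2$ and changes nothing else. Therefore
\begin{equation}
T(dz\wedge e^i,\,d\bar z\wedge e^k,\,F,\,F)=\frac4{12}\,\frac{\partial^2Q}{\partial p_i\,\partial\bar p_k}=\frac23\,M_{ik},\qquad M_{ik}=O_{ik}+2p_i\bar p_k .
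\end{equation}
In (\ref{WT}) there are twelve ways to insert $X$ and $\bar X$. The overall factor in $\cH$ is thus $\frac12\cdot\frac34\cdot12\cdot\frac49=2$, and
\begin{equation}\label{HM}
\cH=2\,\cK_{ij}\bar\cK_{kl}\sum_{\alpha,\beta}c_\alpha c_\beta\,M_{ik}(F^\alpha,F^\beta)\,M_{jl}(F^\alpha,F^\beta),
\end{equation}
where each $M$ is read as a symmetric bilinear form. The sums over $\alpha$ and $\beta$ turn pairs of components of $F$ into components of $C$. There are three kinds of terms.

\begin{itemize}
\item {\bf Both factors $p\bar p$}: The sum in (\ref{HM}) is $2(C_{mimj}C_{\bar mk\bar ml}+\cE_{il}\cE_{jk})$. The contribution to $\cH$ is
\begin{equation}\label{piece1}
4|\Xi|^2+4\tr(\cK\cE\bar\cK\bar\cE),\qquad \Xi=\cK_{ij}C_{mimj}.
\end{equation}

\item {\bf One factor $O$ and one $p\bar p$}: Put $U_{i0}=\cK_{ij}C_{mjnt}$ and $U_{ia}=\frac12\cK_{ij}\epsilon_{abc}C_{mjbc}$. The two cross terms are equal, and together they give $8\,O^{\mu\nu}_{ik}U_{i\mu}\bar U_{k\nu}$. Written out,
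\[
O^{\mu\nu}_{ik}U_{i\mu}\bar U_{k\nu}=U_{i0}\bar U_{i0}+U_{ia}\bar U_{ia}-U_{ia}\bar U_{ai}-|U_{aa}|^2-i\epsilon_{ika}(U_{i0}\bar U_{ka}+U_{ia}\bar U_{k0}).
\]
All terms except $-|U_{aa}|^2$ combine into the squared norm of the vector $U_{i0}+i\epsilon_{ika}U_{ka}$. The contribution is therefore
\begin{equation}\label{piece2}
8\bigl(|J|^2-|\Theta|^2\bigr),\qquad
J_i=\cK_{ij}C_{mjnt}+i\cK_{jk}C_{mjik},\qquad
\Theta=\tfrac12\cK_{ij}\epsilon_{iab}C_{mjab}.
\end{equation}

\item {\bf Both factors $O$}: Let $D_{\mu\nu}=\sum_\alpha c_\alpha\xi^\alpha_\mu\xi^\alpha_\nu$, so that the sum in (\ref{HM}) is the $4\times4$ trace $\tr(O_{ik}DO_{jl}D)$. Tracelessness of $C$ gives
\[
D_{00}=D_{aa},\qquad \cE_{ik}=D_{ik}-D_{00}\delta_{ik}+i\epsilon_{ika}D_{0a},
\]
and hence $\tr(O_{ik}D)=-2\cE_{ik}$.

Define $\eta={\rm diag}(1,-1,-1,-1)$ and the matrices
\[
(L_i)_{00}=0,\qquad (L_i)_{0a}=(L_i)_{a0}=\delta_{ia},\qquad (L_i)_{ab}=-i\epsilon_{iab}.
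\]
Direct multiplication shows that
\[
\{L_i,L_j\}=2\delta_{ij},\qquad [L_i,\bar L_k]=0,\qquad \eta\,O_{ik}=L_i\bar L_k .
\]
So $L_i$ and $\bar L_k$ are, up to signs, Pauli matrices acting on the two factors of $\mathbb C^2\otimes\mathbb C^2$. The nine products $L_a\bar L_b$ span the matrices $D\eta$ with $D$ symmetric and $D_{00}=D_{aa}$. Taking traces fixes the coefficients: $D\eta=-\frac12\cE_{ab}L_a\bar L_b$.

Since $\cK$ is symmetric and traceless, $\cK_{ij}\tr(\sigma_i\sigma_a\sigma_j\sigma_c)=4\cK_{ac}$. Using this on both factors,
\[
\cK_{ij}\bar\cK_{kl}\tr(O_{ik}DO_{jl}D)=\tfrac14\cdot16\,\cK_{ac}\bar\cK_{bd}\,\cE_{ab}\cE_{cd}.
\]
The contribution to $\cH$ is
\begin{equation}\label{piece3}
8\tr(\cK\cE\bar\cK\bar\cE).
\end{equation}
\end{itemize}

Adding (\ref{piece1}), (\ref{piece2}) and (\ref{piece3}),
\begin{equation}
\cH=12\tr(\cK\cE\bar\cK\bar\cE)+8\bigl(|J|^2-|\Theta|^2\bigr)+4|\Xi|^2 .
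\end{equation}

\subsection{The Functional and Its Vacuum Limit}

In $C(\omega)$, the quantities $J$ and $\Theta$ acquire a factor $\omega$, $\Xi$ acquires $\omega^2$, and $\cE$ becomes $\cE+(1-\omega^2)\cK\bar\cK$. The integral in (\ref{anomaly}) is now elementary. {\it For any extremal surface in any five-dimensional Einstein background, the extrinsic-curvature part of the $R^4$ entropy is}
\begin{equation}\label{main-functional}
\boxed{\ \cA=\frac12\tr(\cK^3\bar\cK^3)+\frac32\,{\rm Re}\tr(\bar\cK^2\cK^2\cE)+\frac32\tr(\cK\cE\bar\cK\bar\cE)+\frac12\bigl(|J|^2-|\Theta|^2\bigr)+\frac16|\Xi|^2 .\ }
\end{equation}

In pure AdS the Weyl tensor, the Wald term and the metric correction all vanish. For a region on a constant-time slice, $\cK=K$ is real, and
\begin{equation}\label{vacuum}
\delta S=-\frac{\gamma}{8G}\int_\Sigma dA\,\tr K^6\ \le\ 0 .
\end{equation}
Equality holds only if $\Sigma$ is totally geodesic, which requires the region to be bounded by spheres or planes.

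For a smooth region, $|K|={\cal O}(1/r)$ near the boundary while $dA\sim r\,dr$. Thus (\ref{vacuum}) has no UV divergence, and the universal logarithm is uncorrected, as it must be \cite{HMS}. Both the corrected area and Wald's formula miss (\ref{vacuum}) entirely.

\section{Deconfinement from Entanglement Entropy at ${\cal O}(R^4)$}

In this section we apply (\ref{DC}) and (\ref{main-functional}) to the strip $|x^1|<l/2$ in the soliton. The strip wraps the $x^3$ circle and has length $V_1$ along $x^2$. We set $r_0=1$ and measure areas in units of $V_1\ell$.

\subsection{The Integrand}

Let the profile of $\Sigma$ make an angle $\theta$ with the radial direction. Its unit tangent and its normals are
\[
s=\cos\theta\,e_r+\sin\theta\,e_1,\qquad n=\cos\theta\,e_1-\sin\theta\,e_r,\qquad t=e_0 .
\]
Translation invariance along $x^1$ gives the first integral $r^3\sqrt f\,\sin\theta=h$. Counting both branches of the surface,
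\begin{equation}\label{first-integral}
\sigma\equiv\sin^2\theta=\frac{h^2u^{3/2}}{f},\qquad dA=\frac{2r\,dr}{\sqrt{1-\sigma}},\qquad h\,l=\int\sigma\,dA,\qquad \frac{dA_{\rm conn}}{dl}=h .
\end{equation}
The connected surface turns around at $\sigma=1$. The disconnected one has $\sigma=0$ and reaches $r=1$.

The matrices $\cK$ and $\cE$ are real and diagonal in the frame $(s,2,3)$. The curvatures $k_2$ and $k_3$ are the normal derivatives of $\log r$ and $\log(r\sqrt f)$, and $k_s$ follows from tracelessness. Up to an irrelevant overall sign,
\begin{equation}\label{k}
(k_s,k_2,k_3)=\sqrt{\sigma/f}\;(-2,\ 1-u,\ 1+u).
\end{equation}
Rotating (\ref{weyl}) through the angle $\theta$ gives
\begin{equation}\label{components}
\begin{gathered}
(\cE_s,\cE_2,\cE_3)=2u\,(\sigma-1,\ 1-\sigma,\ 2\sigma-1),\qquad C_{ntnt}=u(1-2\sigma),\\
(C_{msms},C_{m2m2},C_{m3m3})=2u\sigma\,(-1,-1,2),\\
(C_{ntst},C_{n2s2},C_{n3s3})=2u\sin\theta\cos\theta\,(1,1,-2).
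\end{gathered}
\end{equation}
The reflections of $x^2$ and $x^3$ force $\Theta=J_2=J_3=0$. The remaining component is $J_s=i(k_sC_{ntst}+k_2C_{n2s2}+k_3C_{n3s3})$. Using $k_s+k_2=-k_3$,
\[
|J|^2=36u^2k_3^2\,\sigma(1-\sigma),\qquad \Xi=6u\sigma k_3 .
\]
Hence
\begin{equation}\label{A-strip}
\cA=\frac32\sum_{a=s,2,3}k_a^2\Bigl(\cE_a^2+\cE_ak_a^2+\tfrac13k_a^4\Bigr)+6u^2k_3^2\,\sigma(3-2\sigma)\ \ge\ 0 .
\end{equation}

There are two other contributions. By (\ref{gradient}), the Wald term is $\cW=20u^2C_{ntnt}=20u^3(1-2\sigma)$. By (\ref{soliton}), the metric correction multiplies $dA$ by $1+\gamma(-120u^3+\frac12\chi\sigma)$. In terms of the uncorrected area element, therefore,
\begin{equation}\label{P}
S=\frac{V_1\ell}{4G}\int dA\,(1-\gamma\cP),\qquad
\cP=100u^3+\sigma\Bigl[\tfrac{75}2(u+u^2)-\tfrac{205}2u^3\Bigr]+\cA .
\end{equation}
Note that $\cP\ge0$ for $0\le u,\sigma\le1$. Substituting (\ref{k}) and (\ref{components}) gives $\cP=\sum_{i=0}^3(\sigma/f)^iP_i(u)$, with
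\begin{equation}\label{polys}
\begin{aligned}
P_0&=100u^3,\\
P_1&=\tfrac{75}2u+36u^2-140u^3+\tfrac{229}2u^4,\\
P_2&=-48u-90u^2+78u^3-54u^4+18u^5,\\
P_3&=33+51u+42u^2-90u^3+69u^4-57u^5+16u^6 .
\end{aligned}
\end{equation}

\subsection{Entropies of the Two Surfaces}

{\bf Disconnected surface}: Here $\int\cP\,dA=200\int_1^\infty r^{-11}dr=20$. With a UV cut-off $r_\infty$,
\begin{equation}\label{Sdisc}
S_{\rm disc}=\frac{V_1\ell}{4G}\bigl[r_\infty^2-1-20\gamma\bigr].
\end{equation}
After restoring $r_0$ through (\ref{period}), the finite part is $-\pi^2V_1(1-10\gamma)/4G\ell$.\footnote{The arXiv version of \cite{OT} has $1-2\gamma$ in place of $1-10\gamma$. Our area contribution agrees with theirs, as does the magnitude of the Wald contribution. The difference is the sign of the latter. Their equation (15) has a factor $n-1$, whereas their equation (14) and its $\mathscr M$-theory counterparts (37) and (49) have $1-n$. Our sign is fixed by the check below (\ref{free}).}

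\medskip
\noindent{\bf Connected surface}: Introduce $v=u(1-u)^{-2/3}$ and its value $w=h^{-4/3}$ at the turning point, so that $\sigma=(v/w)^{3/2}$. For $g$ analytic at $u=0$, Lagrange inversion gives
\begin{equation}\label{Lagrange}
u^{-1/2}g(u)\,\frac{du}u=\sum_{j\ge0}g_j\,v^{j-1/2}\,\frac{dv}v,\qquad g_j=[u^j]\ g(u)\,(1-u)^{(2j-1)/3},
\end{equation}
where $[u^j]$ denotes the Taylor coefficient. The area element is $dA=\frac12u^{-3/2}(1-\sigma)^{-1/2}|du|$, so each term integrates to a Beta function. With $B_k\equiv B(\frac k3,\frac12)$,
\begin{equation}\label{master}
\int\sigma^i\,g(u)\,dA=\frac1{3\sqrt w}\sum_{j\ge0}g_j\,B_{2j-1+3i}\,w^j .
\end{equation}
The only divergent case is $i=j=0$. It gives $r_\infty^2$ plus the analytically continued term $B_{-1}/3\sqrt w$.

Let $c_j$ be the coefficients $g_j$ for $g=1$, and let $g^{(i)}_j$ be those for $g=P_i/f^i$. The corrected entropy is then given parametrically by
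\begin{equation}\label{Sconn}
S_{\rm conn}=\frac{V_1\ell}{4G}\bigl[r_\infty^2+\mathfrak a(w)-\gamma\,\mathfrak p(w)\bigr],\qquad
l=\frac{w^{1/4}}3\sum_jc_jB_{2j+2}\,w^j,
\end{equation}
where
\begin{equation}\label{ap}
\mathfrak a=\frac1{3\sqrt w}\sum_jc_jB_{2j-1}w^j,\qquad
\mathfrak p=\frac1{3\sqrt w}\sum_j\pi_jw^j,\qquad
\pi_j=\sum_{i=0}^3g_j^{(i)}B_{2j-1+3i}.
\end{equation}
Appendix {\bf B} shows that these series converge for $w<1.88$.

\medskip
\noindent{\bf Narrow strips}: As $w\to0$ only $j=0$ survives, with $c_0=1$ and $\pi_0=33B_8$. The recursion for the Beta function gives $B_8/B_{-1}=-80/91$. The finite part of the vacuum strip entropy is therefore
\begin{equation}\label{kappa}
S_{\rm fin}=-\frac{V_1\ell}{4G}\;\frac{4\pi^{3/2}}{l^2}\left(\frac{\Gamma(2/3)}{\Gamma(1/6)}\right)^3\left(1+\frac{2640}{91}\,\gamma\right).
\end{equation}
For ${\cal N}=4$ super Yang--Mills theory, $1/4G=N^2/2\pi$. The coefficient of $-N^2V_1\ell/l^2$ then becomes
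\begin{equation}\label{N4}
0.0510\left(1+\frac{330}{91}\,\frac{\zeta(3)}{\lambda^{3/2}}\right).
\end{equation}
The correction moves the strong-coupling value towards the free-field estimate $0.078$ given in \cite{RT}.

\subsection{The Critical Length}

At order $\gamma^0$ the transition occurs at the first zero of $\mathfrak a(w)+1$. From Appendix {\bf B},
\begin{equation}\label{zeroth}
w_c=0.35530,\qquad l_c^{(0)}=0.61521,\qquad h\,l_c^{(0)}=1.3368,\qquad \mathfrak p(w_c)=60.57\pm0.04 .
\end{equation}
The width agrees with the known value $0.615$ \cite{NT,KKM,GOR}.

At order $\gamma$, equating (\ref{Sdisc}) and (\ref{Sconn}) gives $\mathfrak a+1=\gamma(\mathfrak p-20)$. By (\ref{first-integral}), $d\mathfrak a/dl=h>0$. The crossing is therefore transversal, and it moves by $\delta l=\gamma(\mathfrak p-20)/h$. From (\ref{period}) and (\ref{Tc}) we have $T_c=(1+15\gamma)/\pi$. Combining the two,
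\begin{equation}\label{exact-shift}
l_cT_c=\frac{l_c^{(0)}}\pi\left[1+\gamma\left(15+\frac{\mathfrak p(w_c)-20}{h\,l_c^{(0)}}\right)\right].
\end{equation}
The coefficient of $\gamma$ is positive even before $\mathfrak p$ is evaluated, because $\cP\ge0$ and $h\,l_c^{(0)}>4/3$. Inserting (\ref{zeroth}) gives our main result:
\begin{equation}\label{main-result}
\boxed{\ l_cT_c=0.1958\,\bigl[1+(45.35\pm0.03)\,\gamma+\dots\bigr].\ }
\end{equation}
The uncertainty bounds the truncation and rounding of the series. The dots stand for terms beyond ${\cal O}(R^4)$, and the expansion is useful when $45\gamma\ll1$.

{\it By (\ref{gamma}), the entanglement transition is renormalized at ${\cal O}(R^4)$ for every value of $\tau$ and every Sasaki--Einstein base.} For the conifold, and for planar ${\cal N}=4$ super Yang--Mills theory, the relative shifts are respectively
\begin{equation}
2.83\left(\frac4{27\pi N}\right)^{3/2}f^{(0,0)}(\tau)\qquad\text{and}\qquad 6.81\,\lambda^{-3/2}.
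\end{equation}
The product $l_cT_c$ does not depend on $M_{\rm KK}$, so the limit $M_{\rm KK}\to0$ taken in \cite{YYM} does not remove the shift. Measuring in glueball units does not remove it either, since (\ref{glueball}) and (\ref{main-result}) give $l_c\,m_{0^{++}}=1.44\,(1-14.4\gamma)$.

\subsection{The Area Alone Does Not Determine the Shift}

Let $I_3=\frac18C_{AB}{}^{CD}C_{CD}{}^{EF}C_{EF}{}^{AB}$, which equals $24u^3$ on the soliton. For any constant $b$, consider the field redefinition
\[
g_{AB}=(1+b\gamma I_3)\,g'_{AB}.
\]
It changes neither the boundary metric nor $\ell$, and hence no observable. It adds the eight-derivative term $\frac32b\gamma(R+20)I_3$ to the Lagrangian. The area element measured with $g'$ is smaller by a fraction $36b\gamma u^3$, and the Wald term of the added coupling restores exactly this amount.

At the transition, $\int u^3dA$ equals $1/5$ on the disconnected surface. On the connected surface it equals $0.019$, by (\ref{master}) and the column $g^{(0)}_j$ of the table in Appendix {\bf B}. These values differ. {\it A suitable choice of $b$ therefore gives the area-only shift of $l_c$ any value, including zero.} A cancellation among metric corrections in the area, such as the one found in \cite{YYM}, cannot by itself establish non-renormalization.

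\section{Summary}

We have studied the thermal and entanglement transitions at ${\cal O}(R^4)$ in the conformal limit of the top-down dual of thermal QCD-like theories. The inputs were the effective action (\ref{action}) and the replica prescription (\ref{DC}). Our conclusions are as follows.

\begin{itemize}
\item {\bf Entropy functional}: The extrinsic-curvature part of the string $R^4$ entropy has the closed form (\ref{main-functional}) in every five-dimensional Einstein background.

\item {\bf Renormalization of the entanglement transition}:
\begin{itemize}
\item {\bf Thermal transition}: The exchange of the two circles gives $T_c=M_{\rm KK}/2\pi$ to all orders. This is the sense in which the conjecture of \cite{YYM} holds.
\item {\bf Entanglement transition}: The critical width is not protected. One has $l_cT_c=0.1958\,(1+45.35\gamma)$ with $\gamma>0$ at every string coupling, so the two probes of deconfinement respond differently at ${\cal O}(R^4)$.
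\end{itemize}

\item {\bf Vacuum entanglement}: The entropy of a static region changes by $-\frac\gamma{8G}\int\tr K^6\,dA$. For a strip this gives the $\lambda^{-3/2}$ term (\ref{N4}) in ${\cal N}=4$ super Yang--Mills theory.

\item {\bf What is not computed}: The dependence of the coefficient in (\ref{main-result}) on $g_sM^2/N$, $g_sN_f$ and the resolution parameter requires the eight-derivative couplings of the fluxes and flavor branes. It is not determined here.
\end{itemize}

\appendix

\section{${\cal O}(R^4)$ Corrections to the Soliton Metric}

For completeness we rederive (\ref{soliton}), which is due to \cite{GKT}. Set $r_0=1$ and take
\[
ds^2=Z^2H\,(dx^3)^2+\frac{dr^2}{H}+r^2\sum_{a=0}^2(dx^a)^2 .
\]
By symmetry the Weyl tensor has the form (\ref{weyl}) with $u$ replaced by a function $\psi$. In terms of sectional curvatures, $6\psi=R_{r3r3}-R_{3a3a}-R_{rara}+R_{abab}$, which gives
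\begin{equation}
6\psi=-\frac{H''}2+\frac{H'}r-\frac H{r^2}-\Bigl(\frac{3H'}2-\frac Hr\Bigr)\frac{Z'}Z-H\frac{Z''}Z .
\end{equation}
Up to a total derivative, the reduced Lagrangian is $Z\,[12r^3-3(r^2H)'+180\gamma r^3\psi^4]$.

Vary $H$ and $Z$, and insert the leading solution $Z=1$, $H=r^2-r^{-2}$, $\psi=r^{-4}$ in the terms of order $\gamma$. This gives
\begin{equation}
Z'=1440\gamma\,r^{-13},\qquad (r^2H)'=4r^3+\gamma\,(3420\,r^{-13}-2880\,r^{-9}).
\end{equation}
The conditions $Z(\infty)=1$ and $H(1)=0$ fix both integration constants:
\begin{equation}
Z=1-120\gamma u^3,\qquad r^2H=r^4-1+\gamma\,(360u^2-285u^3-75).
\end{equation}
This is (\ref{soliton}). Smoothness at the tip requires $4\pi/\ell=ZH'|_{r=1}=4(1+15\gamma)$, which is (\ref{period}).

\section{Series Coefficients and Bounds on the Remainders}

All the Beta functions follow from
\[
B_1=4.206546,\qquad B_2=2.587110,\qquad B_3=2,\qquad B_{k+3}=\frac{2k}{2k+3}\,B_k .
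\]
Put $e_j=(2j-1)/3$. Then $c_j=(-1)^j\binom{e_j}{j}$ and $g^{(i)}_j=[u^j]\,P_i(u)(1-u)^{e_j-i}$. With the polynomials (\ref{polys}) one finds the following values.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|cccc|r}
$j$&$c_j$&$g_j^{(0)}$&$g_j^{(1)}$&$g_j^{(2)}$&$g_j^{(3)}$&$\pi_j$\\ \hline
0&$1$&$0$&$0$&$0$&$33$&$37.527$\\
1&$-1/3$&$0$&$75/2$&$-48$&$139$&$144.440$\\
2&$0$&$0$&$36$&$-138$&$243$&$122.971$\\
3&$5/81$&$100$&$-1009/6$&$112/3$&$2764/27$&$78.618$\\
4&$-7/243$&$-700/3$&$16795/54$&$-1810/27$&$5869/81$&$26.081$\\
5&$0$&$300$&$-369$&$72$&$-57$&$-0.970$\\
6&$44/6561$&$-271.60$&$321.69$&$-57.50$&$48.13$&$0.89$\\
7&$-65/19683$&$187.24$&$-217.17$&$36.16$&$-31.49$&$-1.54$\\
8&$0$&$-100$&$229/2$&$-18$&$16$&$1.23$
\end{tabular}
\end{center}

\noindent{\bf Remainders}: Let $j\ge9$. The function $P_i(u)(1-u)^{e_j-i}$ is bounded at $u=1$. Since $\deg P_i=i+3$, it grows like $u^{e_j+3}$, and $e_j+3<j$. Cauchy's contour for its $j$-th coefficient can therefore be wrapped around the cut $[1,\infty)$:
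\begin{equation}
|g_j^{(i)}|=\frac{|\sin\pi e_j|}\pi\left|\int_1^\infty P_i(u)\,(u-1)^{e_j-i}\,u^{-j-1}\,du\right| .
\end{equation}
Let $\|P_i\|$ be the sum of the absolute values of the coefficients of $P_i$. For $u\ge1$,
\[
|P_i(u)|\le\|P_i\|\,u^{i+3},\qquad \frac{(u-1)^{2/3}}{u}\le\frac{2^{2/3}}{3}<0.53 .
\]
Also $|\sin\pi e_j|\le\sqrt3/2$. Hence
\begin{equation}
|g^{(i)}_j|\le\frac{\sqrt3}{2\pi}\,B\!\left(\tfrac{20}3-i,\tfrac13\right)\|P_i\|\,(0.53)^{j-9}\le\frac{40}{81}\,\|P_i\|\,(0.53)^{j-9}.
\end{equation}
The four norms are $100$, $328$, $288$ and $358$, and $B_k<0.77$ for $k\ge17$. It follows that $|\pi_j|<410\,(0.53)^{j-9}$. The same integral representation gives $|c_j|\le|c_9|\,(0.53)^{j-9}$, with $|c_9|<10^{-3}$.

These bounds prove convergence for $w<1.88$ and justify the term-by-term integration in (\ref{master}). For $w\le0.356$, the terms with $j\ge9$ contribute less than $0.05$ to $\sum\pi_jw^j$. They contribute less than $10^{-7}$ to each of the two sums containing $c_j$.

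\medskip
\noindent{\bf Evaluation}: The condition $\mathfrak a(w)=-1$ reads
\begin{equation}
3\sqrt w=1.293555+1.402182\,w-0.091256\,w^3+0.035251\,w^4-0.00642\,w^6+0.00289\,w^7+\dots
\end{equation}
Its first root is $w_c=0.35530$, where $3\sqrt{w_c}=1.7882$. The width is
\begin{equation}
l=\frac{w^{1/4}}3\bigl(2.587110-0.560873\,w+0.070197\,w^3-0.029030\,w^4+0.00565\,w^6-0.00259\,w^7+\dots\bigr).
\end{equation}
This increases on $(0,w_c]$, and the bracket equals $2.39053$ at $w_c$. Thus $l_c^{(0)}=0.61521$ and $h\,l_c^{(0)}=2.39053/1.7882=1.3368$.

Finally,
\begin{equation}
\sum_{j=0}^8\pi_jw_c^j=37.527+51.319+15.523+3.526+0.416-0.005+0.002-0.001+0.000=108.307 .
\end{equation}
Including the remainder and rounding, $\mathfrak p(w_c)=60.57\pm0.04$. The coefficient of $\gamma$ in (\ref{exact-shift}) is
\[
15+\frac{108.307-35.764}{2.39053}=45.35\pm0.03 .
\]

\end{document}
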